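\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Approximability of Fault-Tolerant Hop-Constrained Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{fault-tolerant hop-constrained network design} (FT-HCND), the input is an undirected graph with edge costs, a set of terminal pairs, and integers $h$ and $k$. We seek a cheapest subgraph in which every pair stays joined by a path of at most $h$ edges after any $k$ edges fail. Polylogarithmic bicriteria approximations were known in two cases: a single failure, and pairs with a common source. In the second case the hop bound is stretched by a factor exponential in $k$. The case of arbitrary pairs and two or more failures was open.

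We give an algorithm for arbitrary pairs and every $k$. On graphs of size $N$, its cost ratio and its hop stretch are both $O(k\,\mathrm{polylog}\,N)$, and it runs in expected time $N^{O(k)}$. It rounds a length-bounded form of the knapsack-cover relaxation, and its analysis needs only $4^k$ cuts for each pair and set of failures. The linear dependence of the cost on $k$ is best possible for this relaxation.

The algorithm also handles arbitrary edge lengths and explicitly listed failure scenarios, the latter in expected polynomial time for every $k$. It extends to requests that arrive online.
\end{abstract}

\section{Introduction}

We study network design in which routes must stay \emph{short} when edges fail. We are given an undirected multigraph $G(V,E)$ with $n$ vertices and $m$ edges, and we write $N=n+m$. Edge $e$ has a cost $c_e\ge0$ and a length $\ell_e\ge0$. We are also given terminal pairs $(s_i,t_i)$, a bound $h>0$, and an integer $k\ge1$. A set $H\subseteq E$ is feasible for FT-HCND if, for every $i$ and every set $Q$ of at most $k$ edges, $H\setminus Q$ contains an $s_i$--$t_i$ path of length at most $h$. The goal is a feasible set of minimum cost $\opt$. Hop constraints are the case $\ell\equiv1$. As is usual for such problems, we allow the bound to be exceeded. An algorithm has \emph{cost ratio} $\rho$ and \emph{stretch} $\alpha$ if its solution costs at most $\rho\cdot\opt$ and is feasible for the bound $\alpha h$.

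Each of the two requirements is well understood on its own. Without lengths, the problem is a case of survivable network design, which has a $2$-approximation \cite{Jain}. Without failures, it is hop-constrained Steiner forest, for which Haeupler, Hershkowitz and Zuzic \cite{HHZ} obtained polylogarithmic cost ratio and stretch. The combination models networks that must meet a delay guarantee while damaged, and it has been studied in operations research \cite{GL}. It is harder because Menger's theorem fails for short paths: feasibility is no longer a condition on the number of edges in each cut.

The first approximation algorithms are due to Chekuri and Jain \cite{CJ24}. They handled pairs with a common source for every fixed $k$, and arbitrary pairs for one failure. The best bounds we know of appear in \cite{TwB}. With $\kappa=k+1$ and $r$ pairs, they are as follows.
\begin{itemize}
\item For a common source: cost ratio $\tilde O(\kappa^3\log^5n)$ and stretch $\tilde O(\kappa^{\kappa}\log^2n)$.
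\item For arbitrary pairs and $k=1$: cost ratio $\tilde O(\log^5n\log^2r)$ and stretch $\tilde O(\log^2n\log r)$.
\end{itemize}
These results leave two questions. Is there a polylogarithmic approximation for arbitrary pairs when two or more edges can fail? And must the stretch grow exponentially with the number of failures? We answer the first positively and the second negatively.

\subsection{Our Results}

Throughout, let $\Gamma=\log^4N\cdot\log(2k\log N)$.

\begin{theorem}\label{thm:main}
FT-HCND has a randomized algorithm with cost ratio $O(k\,\Gamma\log N)$ and stretch $O(k\log^3N)$. Its expected running time is polynomial in $N^k$ and the input size.
\end{theorem}

The theorem improves the dependence on $k$ in both guarantees even for a common source. For a common source and constant $k$, the stretch in \cite{TwB} remains smaller than ours by about a logarithmic factor.

Our proof resembles in outline the one that Chakrabarty, Chekuri, Khanna and Korula \cite{CCKK} devised for capacitated global connectivity. They use knapsack-cover inequalities \cite{CFLP}, which set some edges aside and require the others to meet the residual demand. They then show that few cuts are relevant, and sample the fractional solution at a rate logarithmic in their number. Our constraints can be read as a length-bounded form of these inequalities, with the failed edges as the edges set aside. Their count of relevant cuts comes from Karger's theorem \cite{Karger}, which does not apply here. We count cuts of a much smaller set instead: the two terminals together with the endpoints of the failed edges.

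To make this count sufficient, we sample paths from a random forest. The forest is built with no regard to failures, so one failed edge may break many of its paths. The main observation is that broken paths are still useful. Followed from either end, such a path is intact until it reaches an endpoint of a failed edge, and there are at most $2k$ of these. This lets us treat all $k$ failures at once, and the lengths of the repairs add up instead of multiplying.

\paragraph{Explicit Scenarios:} We prove a more general statement. A \emph{scenario} is a triple $(s,t,Q)$ with $s\ne t$, $Q\subseteq E$ and $|Q|\le k$. A set $H$ \emph{serves} it with stretch $\alpha$ if $H\setminus Q$ contains an $s$--$t$ path of length at most $\alpha h$. In \emph{Robust-HCND} we are given a list of $\sigma$ scenarios, each served by $E$ with stretch $1$, and we want a cheapest set that serves them all with stretch $1$.

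\begin{theorem}\label{thm:robust}
Robust-HCND has a randomized algorithm with cost ratio $O((k+\log\sigma)\,\Gamma)$ and stretch $O(k\log^3N)$. It runs in expected polynomial time for every $k$.
\end{theorem}

There are at most $n^2(m+1)^k$ scenarios, so Theorem~\ref{thm:main} follows. Each pair may also have its own number of failures, up to $k$. With $\ell\equiv1$ and $h=n$ the length bound disappears, and we obtain an $O((k+\log\sigma)\Gamma)$-approximation for bulk-robust network design \cite{ASZ}. Chekuri and Jain \cite{CJ23} gave an $O(k^4\log^7n)$-approximation for that problem.

\paragraph{Online Arrivals:} The rounding does not look at the scenarios, and this makes it usable online.

\begin{theorem}\label{thm:online}
Suppose that $G$, $h$ and $k$ are known, and that scenarios arrive one at a time from an oblivious adversary. There is a randomized algorithm that buys edges irrevocably, serves each scenario on arrival with stretch $O(k\log^3N)$, and has expected cost $O(k\,\Gamma\log^4N)\cdot\opt$.
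\end{theorem}

\medskip\noindent\textbf{Related Work:} Several of our tools come from earlier papers. Decomposing a graph under a weighted sum of costs and lengths is the idea behind the hop-constrained tree embeddings of \cite{HHZ}. Those embeddings drop some vertices. Ours drops edges, which makes it easy to compare with a fractional flow. Buying an edge together with its cycle in a random tree goes back to Gupta, Krishnaswamy and Ravi \cite{GKR12}. Chekuri and Jain \cite{CJ23} exploit the fact that few failures create few pieces, using trees of low congestion. The rounding on trees is that of Garg, Konjevod and Ravi \cite{GKR00}, applied to two branches at once as in Chalermsook, Grandoni and Laekhanukit \cite{CGL}. The new step is Lemma~\ref{lem:witness}. It removes the need for congestion bounds, junction structures, and augmentation by one failure at a time.

\section{The Robust-HCND Problem}\label{sec:robust}

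This section proves Theorem~\ref{thm:robust}. We write the relaxation, identify the relevant cuts, and build the random forest. We then give a rounding trial that crosses any one relevant cut with constant probability.

\subsection{A Relaxation from Knapsack-Cover Inequalities}\label{sec:lp}

First replace each $\ell_e$ by $\lfloor n\ell_e/h\rfloor+1$, and replace $h$ by $2n$. A simple path that met the old bound meets the new one. A path of new length at most $2n\alpha$ has old length at most $2\alpha h$. So, at the price of a factor $2$ in the stretch, we may assume that lengths are positive integers and $h=2n$.

Without lengths, tolerating $k$ failures means that every cut $\delta(S)$ separating a pair has $k+1$ edges. If we set aside a set $Q$ of $k$ of its edges, the knapsack-cover inequality says $x(\delta(S)\setminus Q)\ge1$. Together, these inequalities ask for a unit flow that avoids $Q$. The demand for $k+1$ disjoint paths is no longer valid when the paths must be short, but this residual demand is.

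For a scenario $\omega=(s,t,Q)$, let $\mathcal P_\omega$ be the set of simple $s$--$t$ paths of length at most $h$ that avoid $Q$. Our relaxation is
\begin{align*}
\min\ \sum_{e\in E}c_ex_e& \tag{KC LP}\\
\forall\omega,\qquad \sum_{P\in\mathcal P_\omega}\varphi_\omega(P)&=1\\
\forall\omega,\ \forall e\in E,\qquad \sum_{P\in\mathcal P_\omega:\,e\in P}\varphi_\omega(P)&\le x_e\\
0\le x_e\le1,\qquad \varphi_\omega(P)&\ge0.
\end{align*}
Each $\varphi_\omega$ can be written as a flow in a graph with $h+1$ layers, so the LP is solvable in polynomial time.

\medskip\noindent\textbf{Example 1:} Join $s$ and $t$ by $M>k$ parallel edges of unit cost and length at most $h$, and let any $k$ of them fail. The vector $x\equiv1/(M-k)$ is feasible, and its cost tends to $1$ as $M$ grows. Every integral solution has $k+1$ edges, whatever its stretch. Thus any rounding of (KC LP) must lose a factor linear in $k$.

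\medskip
Let $x$ be an optimal solution, of cost $B$. If $B=0$ we return its support. Otherwise, delete the edges with $x_e<1/(2m)$. Each flow loses at most half its value, so $\min\{1,2x\}$ is feasible on the remaining edges, and each of these costs at most $2mB$. Raise every cost below $B/m$ to $B/m$. The new vector then costs at most $3B$. After scaling, we may therefore assume that \emph{all costs lie in $[1,2m^2]$}. We continue to call the solution $x$, and write $c(x)$ for its cost.

We use the following parameters. The letter $d$ denotes the least integer with $\Delta_d\ge16\beta m^3$, so $d=O(\log N)$.
\[
\beta=4\ln(2n),\qquad \Delta_j=2^{j-1},\qquad L=8(2d+1)\beta h,\qquad \Lambda=2dL+h=O(h\log^3N).
\]

\begin{definition}
For a scenario $(s,t,Q)$, let $Z$ consist of $s$, $t$ and the endpoints of the edges in $Q$. A \emph{relevant cut} of the scenario is a set $R\subset Z$ with $s\in R$ and $t\notin R$. A set of edges $H$ \emph{crosses} $R$ if $H\setminus Q$ contains a walk of length at most $\Lambda$ from $R$ to $Z\setminus R$.
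\end{definition}

\begin{lemma}\label{lem:count}
A scenario has at most $4^k$ relevant cuts. If $H$ crosses all of them, then $H\setminus Q$ contains an $s$--$t$ path of length at most $(2k+1)\Lambda$.
\end{lemma}
\begin{proof}
The count holds because $|Z|\le2k+2$. Start with $R=\{s\}$. While $t\notin R$, take a walk that crosses $R$ and add its last vertex to $R$. There are at most $2k+1$ steps, and the vertex added in step $i$ is within distance $i\Lambda$ of $s$ in $H\setminus Q$.
\end{proof}

\subsection{A Random Forest}\label{sec:forest}

We need two standard facts. Both are proved in Appendix~\ref{app}.

\begin{lemma}[see \cite{Bartal}]\label{lem:ldd}
Given a graph on at most $n$ vertices with edge weights $w\ge0$, one can sample a partition of its vertices in expected polynomial time with two properties. Each part induces a subgraph of $w$-diameter at most $1$, and each edge $e$ joins different parts with probability at most $\beta w(e)$.
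\end{lemma}

\begin{lemma}[see \cite{GKR00}]\label{lem:gkr}
Given a rooted tree of height at most $d$ with edge capacities $u_f\in[0,1]$, one can sample a subtree containing the root with two properties.
\begin{enumerate}
\item[(a)] Each edge $f$ is in the subtree with probability at most $u_f$.
\item[(b)] Let $\nu$ be any distribution on paths starting at the root (the empty path is allowed) that uses each edge $f$ with probability at most $u_f$. With probability at least $1/(d+1)$, the subtree contains a path from the support of $\nu$.
\end{enumerate}
\end{lemma}

For $0\le j\le d$, define the weights
\[
w_j(e)=\frac{\ell_e}{L}+\frac{c_e}{\Delta_j}.
\]
Apply Lemma~\ref{lem:ldd} to $G$ with weights $w_d$, and call the parts the \emph{nodes of level $d$}. For $j=d-1,\dots,0$, apply it with weights $w_j$ to the subgraph induced by each node $a$ of level $j+1$. The resulting parts are nodes of level $j$, and they are the children of $a$. This defines a rooted forest $T$. Since $w_0(e)\ge2$ for all $e$, the nodes of level $0$ are single vertices. They are the leaves of $T$.

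Choose a vertex $r(a)\in a$ for every node $a$. Let $f$ be the tree edge from a node $b$ to its parent $a$, of level $j$. Fix a path $\pi_f$ in $G[a]$ from $r(b)$ to $r(a)$ of $w_j$-weight at most $1$. It has length at most $L$ and cost at most $p(f):=\Delta_j$. To \emph{buy} $f$ means to buy the edges of $\pi_f$.

Every edge $e$ of $G$ is \emph{cut} at exactly one level, namely the highest level at which its endpoints lie in different nodes. It is cut at level $j$ with probability at most $\beta w_j(e)$. We \emph{discard} $e$ if it is cut at level $d$, or if it is cut at a level $j$ with $c_e/\Delta_j\le\ell_e/L$. All other edges are \emph{kept}. (The paths $\pi_f$ may use edges of either kind.) The endpoints of a kept edge $e$ are leaves of the same tree. Let $T(e)$ be the tree path between them, and $p(T(e))$ the sum of $p(f)$ over its edges.

\begin{lemma}\label{lem:forest}
The forest has the following properties.
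\begin{enumerate}
\item[(a)] A simple path of length at most $h$ contains a discarded edge with probability at most $1/4$.
\item[(b)] For every edge $e$, we have $\E\big[\mathbf 1[e\text{ is kept}]\cdot p(T(e))\big]\le16\beta d\,c_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c_e/\Delta_j\le\ell_e/L$, then $w_j(e)\le2\ell_e/L$. So $e$ is discarded with probability at most $2d\beta\ell_e/L+\beta w_d(e)$. A simple path costs at most $2m^3$. Summing over its edges gives at most
\[
\frac{(2d+1)\beta h}{L}+\frac{2\beta m^3}{\Delta_d}\le\frac18+\frac18,
\]
which proves (a).

If $e$ can be kept when cut at level $j<d$, then $w_j(e)\le2c_e/\Delta_j$. It is therefore kept and cut at level $j$ with probability at most $2\beta c_e/\Delta_j$. In that event $p(T(e))=2\sum_{i=1}^{j+1}\Delta_i\le8\Delta_j$. Summing over $j$ proves (b).
\end{proof}

\subsection{Rounding and Its Analysis}\label{sec:round}

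The \emph{load} of a tree edge $f$ is
\[
y_f=\sum_{e\text{ kept}:\ f\in T(e)}x_e .
\]
For a node $a$, let $T_a$ consist of the subtree below $a$ together with the edge from $a$ to its parent, if there is one. We root $T_a$ at $a$. It has height at most $d$, and each tree edge belongs to at most $d+1$ of the trees $T_a$. Put $K=(2k+2)(d+1)$ and $q^*=\lceil\log_2(8K)\rceil$. One trial of the rounding is as follows, with all random choices independent.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\underline{\textsc{Trial}$(x)$:}
\begin{enumerate}
\item Sample the forest $T$ and compute the loads $y_f$.
\item For each kept edge $e$, with probability $x_e$, buy $e$ and all edges of $T(e)$.
\item For each node $a$ and each $q\in\{0,\dots,q^*\}$, do the following with probability $2^{-q}$. Sample $2(d+1)$ subtrees of $T_a$ by Lemma~\ref{lem:gkr}, with capacities $\min\{1,2^qy_f\}$, and buy all their edges.
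\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:cost}
The expected cost of a trial is $O(\Gamma)\cdot c(x)$.
\end{lemma}
\begin{proof}
Let $W=\sum_fy_f\,p(f)=\sum_{e\text{ kept}}x_e\,p(T(e))$. By Lemma~\ref{lem:forest}(b), $\E[W]\le16\beta d\,c(x)$. Now fix $T$. Step 2 has expected cost at most $c(x)+W$. By Lemma~\ref{lem:gkr}(a), a given pair $(a,q)$ in Step 3 has expected cost at most $2(d+1)\sum_{f\in T_a}y_f\,p(f)$. So Step 3 costs at most $2(d+1)^2(q^*+1)W$ in expectation. The total is $O(\beta d^3q^*)\,c(x)=O(\Gamma)\,c(x)$.
\end{proof}

For the next two lemmas, fix a scenario $\omega=(s,t,Q)$ and a relevant cut $R$. Call a tree edge $f$ \emph{broken} if $\pi_f$ contains an edge of $Q$.

\begin{definition}
Let $f$ be a broken tree edge and $a$ one of its two ends. The pair $(a,f)$ is a \emph{port} at $a$. To find its \emph{label}, follow $\pi_f$ from $r(a)$ and stop just before the first edge of $Q$. The label is the vertex reached. There are two further ports, at the leaves $s$ and $t$, with labels $s$ and $t$.

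A \emph{leg} at a node $a$ is a path in $T_a$ that starts at $a$ and follows unbroken edges to the node of some port. If the port is a pair $(b,f)$, the leg then ends with the edge $f$. The label of the leg is the label of this port.
\end{definition}

All labels lie in $Z$. If the edges of a leg at $a$ are bought, then we own a walk from $r(a)$ to its label that avoids $Q$ and has length at most $dL$. In particular, any two bought legs at the same node, one labeled in $R$ and one labeled outside $R$, cross $R$.

\begin{lemma}\label{lem:witness}
Let $P\in\mathcal P_\omega$ contain no discarded edge. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For some $e\in P$, buying $e$ and the edges of $T(e)$ crosses $R$.
\item[(ii)] There is a node $a$ that contains a vertex of $Z$ and has two legs, one labeled in $R$ and one labeled outside $R$. All edges of both legs lie in $\bigcup_{e\in P}T(e)$.
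\end{enumerate}
\end{lemma}
\begin{proof}
Traverse $P$ from $s$ to $t$. Call an edge $e=uv$ of $P$, with $u$ before $v$, \emph{split} if $T(e)$ contains a broken edge. A split edge determines two ports. Walk along $T(e)$ from $u$ up to the first broken edge; the node reached and this broken edge form a port $e^-$. Walking from $v$ gives a port $e^+$ in the same way.

Let $e_1,\dots,e_g$ be the split edges in order, where $g$ may be $0$. Consider the sequence of ports
\[
s,\ e_1^-,\ e_1^+,\ e_2^-,\ e_2^+,\ \dots,\ e_g^-,\ e_g^+,\ t .
\]
The first label is in $R$ and the last is not. So there are two consecutive ports of which the first is labeled in $R$ and the second is not.

Suppose these are $e_i^-$ and $e_i^+$, where $e_i=uv$. The paths $\pi_f$ for $f\in T(e_i)$ form a walk from $u$ to $v$ of length at most $2dL$. Its part before the first edge of $Q$ joins $u$ to the label of $e_i^-$. Its part after the last edge of $Q$ joins the label of $e_i^+$ to $v$. The edge $e_i$ lies on $P$, so it is not in $Q$ and has length at most $h$. The two parts together with $e_i$ cross $R$, and (i) holds.

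Otherwise the two ports are $e_i^+$ and $e_{i+1}^-$ for some $0\le i\le g$, where $e_0^+$ means $s$ and $e_{g+1}^-$ means $t$. Their nodes are joined by the following walk in $T$. Go from the node of $e_i^+$ along $T(e_i)$ to the later endpoint of $e_i$. Follow $T(e)$ for each edge $e$ of $P$ between $e_i$ and $e_{i+1}$; none of these is split. Finally, go along $T(e_{i+1})$ to the node of $e_{i+1}^-$. (The first step is omitted if $i=0$, and the last if $i=g$.) This walk uses only unbroken edges of $\bigcup_{e\in P}T(e)$. The same is then true of the simple tree path between the two nodes. Let $a$ be the highest node of this path.

Extend the two halves of the path by the broken edges of the ports, where present. These edges also lie in $\bigcup_{e\in P}T(e)$. If a port $(b,f)$ uses the edge from $b$ to its parent, then the path cannot rise above $b$. In that case $b=a$ and $f\in T_a$. Hence both extended halves are legs at $a$, and they have the required labels.

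It remains to show that $a$ meets $Z$. The two ports have different labels, so they are distinct, and at most one of them uses the edge from $a$ to its parent. Consider a port that does not. If it is $s$ or $t$, then $a$ contains that vertex. Otherwise it is a pair $(b,f)$, where $b\subseteq a$ and $f$ joins $b$ to a child. Then $\pi_f$ lies in $G[b]$ and contains an edge of $Q$, so $a$ contains the endpoints of that edge. Thus (ii) holds.
\end{proof}

\begin{lemma}\label{lem:cross}
The edges bought in one trial cross $R$ with probability at least $1/130$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_\omega$, and say that a path \emph{survives} if it has no discarded edge. By Lemma~\ref{lem:forest}(a) and Markov's inequality, the surviving paths carry flow at least $1/2$ with probability at least $1/2$. Fix a forest for which this happens. We show that Steps 2 and 3 then cross $R$ with probability at least $1-e^{-1/64}$. This suffices, because $\frac12(1-e^{-1/64})>1/130$.

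Suppose first that the surviving paths satisfying Lemma~\ref{lem:witness}(i) carry flow at least $1/4$. Let $D$ be the set of kept edges $e$ for which buying $e$ and $T(e)$ crosses $R$. Each of these paths meets $D$, so $x(D)\ge1/4$. Step 2 selects an edge of $D$ with probability at least $1-e^{-1/4}$.

Otherwise, the surviving paths satisfying (ii) carry flow at least $1/4$. For each such path, fix a node and two legs as in (ii). Let $\mu_a$ be the total flow of the paths assigned to node $a$. At most $K$ nodes meet $Z$, so the nodes with $\mu_a\ge1/(8K)$ satisfy $\sum_a\mu_a\ge1/8$.

Fix one such node $a$, and choose $q\le q^*$ with $\mu_a/2<2^{-q}\le\mu_a$. Draw a path $P$ assigned to $a$ with probability $\varphi(P)/\mu_a$, and take its leg labeled in $R$. This leg can contain a tree edge $f$ only if $P$ contains a kept edge $e$ with $f\in T(e)$. The paths with that property carry flow at most $y_f$. So the random leg contains $f$ with probability at most
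\[
\min\{1,\,y_f/\mu_a\}\le\min\{1,\,2^qy_f\}.
\]
By Lemma~\ref{lem:gkr}(b), a subtree sampled for $(a,q)$ contains a leg labeled in $R$ with probability at least $1/(d+1)$. One of the first $d+1$ subtrees therefore contains such a leg with probability at least $1/2$. By the same argument, and independently, one of the last $d+1$ subtrees contains a leg labeled outside $R$ with probability at least $1/2$. These two legs need not come from the same path $P$, since both start at $a$.

Hence the pair $(a,q)$ crosses $R$ with probability at least $2^{-q}/4\ge\mu_a/8$. The choices at different nodes are independent, so all of them fail with probability at most $\exp(-\sum_a\mu_a/8)\le e^{-1/64}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $H$ be the union of $\lambda=\lceil130\ln(4\sigma\cdot4^k)\rceil=O(k+\log\sigma)$ independent trials. By Lemma~\ref{lem:cross}, $H$ fails to cross a given relevant cut with probability at most $e^{-\lambda/130}\le1/(4\sigma\cdot4^k)$. There are at most $\sigma\cdot4^k$ relevant cuts in all. By Lemma~\ref{lem:count}, with probability at least $3/4$ the set $H$ serves every scenario with stretch $(2k+1)\Lambda/h=O(k\log^3N)$.

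By Lemma~\ref{lem:cost} and Markov's inequality, $H$ costs $O(\lambda\Gamma)\,c(x)$ with probability at least $3/4$. Both events can be checked in polynomial time. We repeat the procedure until both occur, which takes at most two attempts in expectation.
\end{proof}

\section{Robust-HCND with Online Arrivals}\label{sec:online}

We now prove Theorem~\ref{thm:online}. We maintain a fractional solution that only grows, and show that the trials can follow it at a small extra cost. Lengths are rounded as in Section~\ref{sec:lp}. We ignore repeated scenarios, so at most $\sigma=n^2(m+1)^k$ of them arrive.

As long as scenarios can be served by paths of cost zero, we use such paths. At the first scenario $\omega$ for which this fails, let $B$ be the least cost of a path in $\mathcal P_\omega$. Note that $B\le\opt$. From then on the algorithm works in phases, and it doubles $B$ between phases. A phase ignores the edges that cost more than $B$, raises every cost to at least $B/m$, and scales costs so that $B=m$. All costs then lie in $[1,m]$.

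The fractional solution is computed by multiplicative updates, as in \cite{BN}. A phase starts with $x\equiv1/m$. When $\omega$ arrives, we repeat the following step while the capacities $x$ support less than one unit of flow on $\mathcal P_\omega$. By LP duality there is a vector $z\in[0,1]^E$ with $z(P)\ge1$ for all $P\in\mathcal P_\omega$ and $\sum_ez_ex_e<1$. We multiply each $x_e$ by $1+z_e/c_e$.

\begin{lemma}\label{lem:frac}
There is a bound $\tau^*=O(m\log N)$ such that a phase with $B\ge\opt$ makes at most $\tau^*$ updates.
\end{lemma}
\begin{proof}
An optimal solution $O$ uses no ignored edge, and it costs at most $2m$ in the units of the phase. Initially $c(x)\le m$, and an update adds less than $1$ to $c(x)$. So $x_e\le m+\tau$ for all $e$ after $\tau$ updates. Since $O$ contains a path of $\mathcal P_\omega$, each update raises $\sum_{e\in O}c_e\ln x_e$ by at least $(\ln2)\sum_{e\in O}z_e\ge\ln2$. Hence $\tau\ln2\le2m\ln(m(m+\tau))$, which gives the bound.
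\end{proof}

We end the phase if it would exceed $\tau^*$ updates, or if every path of $\mathcal P_\omega$ uses an ignored edge. The scenario $\omega$ then passes to the next phase. Either event implies $B<\opt$, so the values of $B$ over all phases sum to at most $4\,\opt$. Within a phase, $\min\{1,x\}$ satisfies (KC LP) for the scenarios processed in that phase, and it costs $O(B\log N)$. The phases and the vector $x$ do not depend on any random choice.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
At the start of a phase, prepare $\lambda=\lceil130\ln(m\sigma\cdot4^k)\rceil=O(k\log N)$ trials. For each trial, sample the forest and toss the coins with probabilities $2^{-q}$ in Step 3. Also draw an independent uniform threshold in $[0,1]$ for each choice in Step 2 and for each marking decision in the procedure of Lemma~\ref{lem:gkr} (see Appendix~\ref{app}). A choice that should occur with probability $\theta$ is made when its threshold is at most $\theta$.

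After each arrival, run all the trials on the current vector $\min\{1,x\}$ with these fixed random numbers, and buy whatever they select. In Step 3, replace each positive load $y_f$ by $\min\{1,y_f\}$ rounded up to a power of two. The proof of Lemma~\ref{lem:cross} only needs the capacities to be upper bounds, so it applies at every fixed time. Thus the arriving scenario is left unserved with probability at most $1/(m\sigma)$. In that event we buy a path of $\mathcal P_\omega$ that uses no ignored edge, at cost at most $mB$. These purchases cost at most $B$ per phase in expectation.

It remains to bound what the trials buy over the whole phase. Step 2 is monotone in $x$, so it buys exactly what it would buy for the final vector. For Step 3, fix the forest, one of the sampled subtrees of some $T_a$, and an edge $f$ of $T_a$. Whether the subtree contains $f$ is determined by the thresholds and by the rounded loads of the at most $d$ edges from $a$ to $f$. Each such load is either always zero, or a nondecreasing power of two in $[1/m,1]$. So this list of loads takes $O(d\log N)$ values during the phase, and these values do not depend on the thresholds. For each value, the subtree contains $f$ with probability at most the final capacity of $f$.

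By a union bound, a trial costs at most $O(d\log N)$ times the bound of Lemma~\ref{lem:cost} for the final vector. The expected cost of the phase is therefore
\[
\lambda\cdot O(d\log N)\cdot O(\Gamma)\cdot O(B\log N)=O(k\,\Gamma\log^4N)\cdot B .
\]
Summing over the phases completes the proof.
\end{proof}

\section{Conclusions}

We gave a bicriteria approximation for fault-tolerant hop-constrained network design with arbitrary pairs and any number of failures. Both guarantees are linear in $k$, up to logarithmic factors. Three questions remain. Can the stretch be made independent of $k$? Example 1 limits only the cost ratio, and only for our relaxation. Can FT-HCND be approximated in polynomial time when $k$ is part of the input? Our algorithm lists all the failure sets, and so takes time $N^{O(k)}$. Finally, our proof covers edge failures only. A path that meets a failed \emph{vertex} may stop at any of its neighbors, so the number of labels is no longer bounded in terms of $k$, and a different count of relevant cuts would be needed.

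\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ldd}]
Let $\gamma=2\ln(2n)$. While vertices remain, pick one and draw a radius from the exponential distribution with rate $\gamma$. Remove the ball of that radius around the vertex in the remaining graph, and make it a part. Consider the first ball that contains an endpoint of $e$. By memorylessness, it misses the other endpoint with probability at most $\gamma w(e)$.

At most $n$ radii are drawn, so one of them exceeds $1/2$ with probability at most $ne^{-\gamma/2}=1/2$. We restart if this happens, which at most doubles the probability that $e$ is cut. A ball contains the shortest paths from its center to its vertices, so each part induces a subgraph of diameter at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gkr}]
For a path $A$ starting at the root, let $\hat u(A)$ be the least capacity on $A$, with $\hat u(\emptyset)=1$. Let $A_f$ be the root path that ends with $f$. Mark each edge $f$ independently with probability $\hat u(A_f)/\hat u(A_f-f)$, where $0/0$ is read as $0$. The subtree consists of the edges $f$ for which all of $A_f$ is marked. A root path $A$ lies in the subtree with probability $\hat u(A)$, which proves (a).

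For (b), every path in the support of $\nu$ has $\hat u(A)>0$. Let
\[
X=\sum_A\frac{\nu(A)}{\hat u(A)}\,\mathbf 1[A\text{ lies in the subtree}].
\]
Then $\E[X]=1$ and $\E[X^2]=\sum_{A,A'}\nu(A)\nu(A')/\hat u(A\cap A')$. Fix $A$. The paths $A'$ with $A\cap A'=\emptyset$ contribute at most $1$ to the sum over $A'$. For $f\in A$, the paths with $A\cap A'=A_f$ use every edge of $A_f$. Their total probability is therefore at most $\hat u(A_f)$, and they also contribute at most $1$. Hence $\E[X^2]\le d+1$, and $\Pr[X>0]\ge\E[X]^2/\E[X^2]\ge1/(d+1)$.
\end{proof}

\end{document}
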